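\documentclass[12pt,twoside]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gog}{\mathfrak{g}}
\newcommand{\got}{\mathfrak{t}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\comm}{comm}
\DeclareMathOperator{\Comm}{Comm}

\numberwithin{equation}{section}

\begin{document}

\title[Small commutators from roots of a Coxeter element]{Small commutators from roots\\ of a Coxeter element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a compact connected semisimple Lie group, with Lie algebra $\gog$. A theorem of Got\^o \cite{G} says that the map
$$\Comm(A,B)=ABA^{-1}B^{-1}$$
from $G\times G$ to $G$ is onto. In the usual proof one takes a maximal torus $T$ and a representative $w$ of a Coxeter element of its Weyl group, and checks that every element of $T$ has the form $\Comm(w,t)$ with $t\in T$.

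D'Andrea and Maffei \cite{DM}, motivated by a question on definable groups from \cite{BPP}, proved a local version of this theorem. Call a map \emph{open at} a point $p$ when it sends neighbourhoods of $p$ to neighbourhoods of the image of $p$. Their result is that $\Comm$ is open at $(\id,\id)$, and that the bracket of $\gog$ is open at $(0,0)$. They treat $\gog$ first, by constructing orthogonal Cartan subalgebras through an induction which relies on the tables of root systems. They then pass to $G$ by means of Rouvi\`ere's form \cite{Rou} of the Baker--Campbell--Hausdorff formula, which comes from the Kashiwara--Vergne method.

The Lie algebra half has since been simplified. Malkoun and Nahlus \cite{MN} replaced the tables with a short argument on the logarithm of $w$. They also observed that it is enough to conjugate each element of $\gog$ into the orthogonal of a Cartan subalgebra; this can be done by Kostant's convexity theorem, as in the work of Neeb (see \cite{MN}) and Akhiezer \cite{A}, or by a minimization argument, as in Kramer's note \cite{Kr}. For the group, we know of no earlier proof which avoids the passage through Rouvi\`ere's formula.

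In this paper we obtain the theorem for $G$ directly from Got\^o's argument. The obstacle, pointed out in \cite{DM}, is that $w$ is far from the identity. We remove it by writing $w=s^n$ with $s$ small, and using the identity
\begin{equation}\label{key}
\Comm(s^n,t)=\Comm\big(s^n(ts)^{-n},\,ts\big),
\end{equation}
which holds in every group. As $t$ tends to $\id$, the two arguments on the right tend to $\id$ and to $s$, so that both are small.

In Section \ref{Liealgebras} we recall the property of $w$ that we need, and deduce openness of the bracket. Both arguments are known, the second being that of \cite[Theorem 2.3]{MN} with a norm estimate added; they are included to keep the paper self-contained.

In Section \ref{Liegroups} we prove \eqref{key} and the theorem for $G$. The proof uses neither the Lie algebra theorem nor any form of the Baker--Campbell--Hausdorff formula. In particular we bypass, and do not reprove, the intermediate step \cite[Theorem 3.1]{DM}, which deduces openness of $\Comm$ from that of the bracket without assuming compactness. Our construction is explicit, and as a by-product it shows that an element at distance $\delta$ from $\id$ is the commutator of two elements at distance $O(\sqrt\delta)$.

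The moves behind \eqref{key} are classical. They are Nielsen transformations preserving the commutator, that is, Dehn twists of a punctured torus; their continuous versions are Goldman's twist flows \cite{Gol}. Elkasapy and Thom \cite{ET} have combined Nielsen transformations with Got\^o's method in order to prove surjectivity of word maps on $\mathrm{SU}_n$. What is new here, to our knowledge, is to apply these moves to a small root of $w$, so as to shrink the entries of a commutator.

\section{Openness of the bracket of a compact semisimple Lie algebra}\label{Liealgebras}

From now on $G$ is a compact semisimple Lie group. Its identity component is open, so that we may and do assume $G$ connected. We equip $\gog$ with the opposite of the Killing form, which is an $\Ad$-invariant inner product, and write $\|\cdot\|$ for the corresponding norm. Fix a maximal torus $T$, with Lie algebra $\got$. We take for granted the following basic facts, see \cite[Chapter IV]{Kna}.
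\begin{enumerate}
\item[(a)] The map $\exp:\gog\to G$ is onto, and every $\Ad$-orbit in $\gog$ meets $\got$.
\item[(b)] The roots, viewed as vectors in $\got$, span $\got$. The orthogonal reflection of $\got$ along any root is induced by an element of the normalizer $N_G(T)$.
\end{enumerate}

\begin{lemma}\label{coxeter}
There exist $w\in N_G(T)$ and $c>0$ such that every $z\in\got$ can be written as
$$z=\Ad_w h-h,\qquad\text{with } h\in\got,\quad \|h\|\leq c\|z\|.$$
\end{lemma}
\begin{proof}
Choose roots $\alpha_1,\dots,\alpha_r$ forming a basis of $\got$, for instance the simple ones. Let $\sigma_1,\dots,\sigma_r$ be the corresponding reflections, and let $w\in N_G(T)$ induce $\sigma_1\cdots\sigma_r$. It is enough to show that $\Ad_w-1$ is injective, hence invertible, on $\got$.

If $h\in\got$ is fixed by $\Ad_w$, then
$$\sigma_1h-h=\sigma_2\cdots\sigma_rh-h.$$
The left-hand side lies in $\mR\alpha_1$ and the right-hand side in the span of $\alpha_2,\dots,\alpha_r$, so both vanish. Thus $h$ is orthogonal to $\alpha_1$ and is fixed by $\sigma_2\cdots\sigma_r$. Repeating the argument, we find that $h$ is orthogonal to every $\alpha_i$, whence $h=0$.
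\end{proof}

For the rest of the paper we fix such $w$ and $c$, along with an element $x\in\gog$ satisfying $\exp(x)=w$.

\begin{thm}\label{algebra}
The map $\comm:\gog\times\gog\to\gog$ given by the Lie bracket is open at $(0,0)$.
\end{thm}
\begin{proof}
We show that every nonzero $z\in\gog$ is the bracket of two elements of norm at most $\max(\|x\|,c)\sqrt{\|z\|}$. By (a) we may assume $z\in\got$. Take $h$ as in Lemma \ref{coxeter}, and set
$$y=\int_0^1\Ad_{\exp(\tau x)}h\,d\tau.$$
The derivative of the integrand is its bracket with $x$, so that $[x,y]=\Ad_wh-h=z$. Moreover $\|y\|\leq\|h\|\leq c\|z\|$. Then $z=[\lambda x,\lambda^{-1}y]$, with $\lambda=\sqrt{\|z\|}$, is the required expression.
\end{proof}

\section{Openness of the commutator of a compact semisimple Lie group}\label{Liegroups}

We begin by checking Equation \eqref{key}.

\begin{lemma}\label{twist}
Let $s,t$ be elements of a group and $n$ a positive integer. If $B=ts$ and $A=s^nB^{-n}$, then $\Comm(A,B)=\Comm(s^n,t)$.
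\end{lemma}
\begin{proof}
We have $ABA^{-1}=s^nBs^{-n}=s^nts^{-n}s$. Multiply on the right by $B^{-1}=s^{-1}t^{-1}$.
\end{proof}

We are now ready for the main result.

\begin{thm}\label{group}
For every compact semisimple Lie group $G$, the map $\Comm:G\times G\to G$ is open at $(\id,\id)$.
\end{thm}
\begin{proof}
Let $U$ be a neighbourhood of $\id$. Replacing it with the exponential of a small open ball of $\gog$, we may assume that $U$ is open and stable under conjugation. Fix $n$ so large that $s=\exp(x/n)$ lies in $U$, and note that $s^n=w$. For $h\in\got$, put
$$B(h)=\exp(h)\,s,\qquad A(h)=s^nB(h)^{-n}.$$
These maps are continuous, and both $A(0)=\id$ and $B(0)=s$ belong to $U$. Hence there is $\varepsilon>0$ such that $A(h),B(h)\in U$ whenever $\|h\|<\varepsilon$. By Lemma \ref{twist}, and because $T$ is abelian,
\begin{equation}\label{formula}
\Comm\big(A(h),B(h)\big)=w\exp(h)w^{-1}\exp(-h)=\exp(\Ad_wh-h).
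\end{equation}
Lemma \ref{coxeter} now shows that $\Comm(U\times U)$ contains $\exp(z)$ for all $z\in\got$ with $\|z\|<\varepsilon/c$. As $\Comm(U\times U)$ is stable under conjugation, by (a) the same holds for all $z\in\gog$ with $\|z\|<\varepsilon/c$. These elements $\exp(z)$ form a neighbourhood of $\id$.
\end{proof}

This completes the proof of the theorem of D'Andrea and Maffei. If we let $n$ depend on the element to be represented, the same formulas give an estimate. Let $d$ be the bi-invariant Riemannian distance on $G$ defined by our inner product, and write $|g|=d(g,\id)$.

\begin{prop}\label{sqrt}
Let $G$ be compact, connected and semisimple. There is a constant $C$ such that every $g\in G$ equals $\Comm(A,B)$ for some $A,B\in G$ with $|A|,|B|\leq C\sqrt{|g|}$.
\end{prop}
\begin{proof}
We may assume that $\delta=|g|$ is positive. Geodesics through $\id$ are one-parameter subgroups, so $g=\exp(z)$ with $\|z\|=\delta$, and up to conjugation $z\in\got$. Take $h$ as in Lemma \ref{coxeter}, and set
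$$n=\lceil\delta^{-1/2}\rceil,\qquad s=\exp(x/n),\qquad t=\exp(h).$$
The computation \eqref{formula} gives $g=\Comm(A,B)$, where $B=ts$ and $A=s^n(ts)^{-n}$. Bi-invariance implies $d(pq,p'q')\leq d(p,p')+d(q,q')$ for all $p,q,p',q'\in G$. Therefore
$$|A|=d\big(s^n,(ts)^n\big)\leq n|t|\leq c\sqrt\delta+c\delta,
\qquad
|B|\leq|t|+|s|\leq c\delta+\|x\|\sqrt\delta.$$
If $D$ denotes the diameter of $G$, then $\delta\leq\sqrt{D}\sqrt{\delta}$, and we can take $C=c(1+\sqrt D)+\|x\|$.
\end{proof}

The exponent $1/2$ is best possible when $G$ is nontrivial. Indeed, $\Comm$ is smooth and takes the value $\id$ whenever one of its arguments is $\id$, so that $|\Comm(A,B)|=O(|A|\,|B|)$ near $(\id,\id)$.

\end{document}
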